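\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\PA}{\widehat A}
\newcommand{\PB}{\widehat B}
\newcommand{\PK}{\widehat K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newtheorem{theAlph}{Theorem}
\renewcommand{\thetheAlph}{\Alph{theAlph}}
\newtheorem{corAlph}[theAlph]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{sett}[theo]{Setting}
\newtheorem{rema}[theo]{Remark}

\begin{document}
\title[Products of theta divisors]{A short proof of the characterization of products of theta divisors}
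\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Lahoz and Tirabassi proved that a normal subvariety of an abelian variety is a product of theta divisors as soon as its desingularization has holomorphic Euler characteristic $1$.
We give a short proof of this theorem and of its birational version, by induction on the dimension.
The proof uses only that the normalization is injective, so it gives slightly stronger statements.
\end{abstract}
\maketitle

\section*{Introduction}

By a theta divisor we mean an irreducible ample divisor $\Theta$ in an abelian variety $K$ of dimension at least $2$, with $h^0(K,\cO_K(\Theta))=1$.
The first example is a curve of genus $2$ in its Jacobian.
For a projective variety $Y$ with a desingularization $X$, put
\[
\chi(Y):=\chi(X,\omega_X).
\]
This birational invariant is multiplicative in products.
Theta divisors are normal with rational singularities, by a theorem of Ein--Lazarsfeld \cite[Thm.~1]{EL}.
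It follows that any product of theta divisors is normal and has $\chi=1$.

\medskip

Converse statements were found for products of curves of genus $2$ by Beauville \cite{Be} and Hacon--Pardini \cite{HP}, and for a single theta divisor by Hacon \cite{Ha}, with later refinements in \cite{LP,BLNP,Pa}.
The general case, which is the equivalence of (i) and (ii) below, is the main theorem of Jiang--Lahoz--Tirabassi \cite[Thm.~A]{JLT}.
We call a variety \emph{unibranch} if its normalization map is injective.

\begin{theAlph}\label{thmA}
For a subvariety $Y$ of an abelian variety $A$, the following are equivalent:
\begin{enumerate}
\item $Y$ is isomorphic to a product of theta divisors;
\item $Y$ is normal and $\chi(Y)=1$;
\item $Y$ is unibranch and $\chi(Y)=1$.
\end{enumerate}
\end{theAlph}

The same method gives the two birational characterizations \cite[Thm.~2.8 and Thm.~B]{JLT}, where smoothness in codimension $1$ was assumed.

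\begin{theAlph}\label{thmB}
A subvariety $Y$ of an abelian variety which is unibranch in codimension $1$ is birational to a product of theta divisors exactly when $\chi(Y)=1$.
\end{theAlph}

\begin{corAlph}\label{corC}
A smooth projective variety $X$ is birational to a product of theta divisors exactly when it has maximal Albanese dimension, $\chi(X,\omega_X)=1$, and its Albanese image is of general type and unibranch in codimension $1$.
\end{corAlph}

The closest earlier work is \cite{JLT}, which contains the only proof of Theorem~\ref{thmA} that we know.
Its techniques were extended to Hodge sheaves by Chen--Jiang--Tian \cite{CJT}.
It also reports that Pareschi independently proved Corollary~\ref{corC} for a normal Albanese image; we have not seen his argument.

We keep the starting point of \cite{JLT}: a component of a cohomological support locus gives a quotient $\pi:A\to A/K$, and one shows that the general fibre of $Y\to\pi(Y)$ is a theta divisor of $K$.
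The simplifications are the following.
\begin{enumerate}
\item In \cite{JLT}, Theorem~\ref{thmB} is proved first, by following the components of the support loci for $A$ and for the Albanese variety of $X$ simultaneously.
Theorem~\ref{thmA} then requires a separate construction of disconnected fibres.
We observe that $\pi(Y)$ is unibranch if $Y$ is, because two translates of a theta divisor always meet.
Theorem~\ref{thmA} thus follows from a direct induction on the dimension.
\item The equality $\chi=1$ for the fibre is obtained in \cite[Props.~2.11 and 2.12]{JLT} from the Euler characteristics of two direct images, an equivariant covering construction and a theorem of Kawamata--Viehweg.
We obtain it by evaluating forms at a zero of a $1$-form.
\item The study of isotrivial fibrations through relative canonical models and Galois covers \cite[Prop.~1.5]{JLT} is not needed.
The general fibre is $\Theta+w$ for a unique point $w\in A$, and these points sweep out the other factor.
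\item The case of divisors is deduced from the same proposition as the general case.
We use neither adjoint ideals nor any earlier characterization of theta divisors.
\end{enumerate}
The classification of varieties of irregularity $2\dim X-1$ in \cite[Thm.~C]{JLT} is a separate result, which we do not treat.

\subsection*{Notation}
Varieties are integral and defined over $\bC$.
A point counts as a variety of general type and as the empty product of theta divisors.
We write $\PA=\Pic^0A$ and, for a coherent sheaf $\cG$ on $A$,
\[
V^i(\cG)=\{P\in\PA\mid H^i(A,\cG\otimes P)\ne0\}.
\]
A reduced equidimensional projective scheme is \emph{unibranch in codimension $1$} if its normalization map is injective over the complement of a closed subset of codimension at least $2$.
By Zariski's Main Theorem, the normalization has a single point over $y$ if and only if the fibre of a desingularization over $y$ is connected.
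Statements in \cite{JLT} are numbered as in the arXiv version.

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} recalls the generic vanishing results that we use and introduces slices.
In Section~\ref{sec:sub} we split one theta divisor off $Y$, and deduce Theorems~\ref{thmA} and~\ref{thmB}.
Corollary~\ref{corC} is proved in Section~\ref{sec:mAd}.

\section{Preliminaries}\label{sec:prelim}

By Ueno's theorem \cite[Thm.~10.9]{Ue}, a subvariety $Y\subseteq A$ is of general type if and only if $Y+K\neq Y$ for every non-zero abelian subvariety $K$.
If $Y+K=Y$, then $K$ acts freely on a suitable desingularization of $Y$, so $\chi(Y)=0$.
Hence \emph{a subvariety with $\chi(Y)\ne0$ is of general type}.
A prime divisor of general type has finite stabilizer, so it is ample, and its Gauss map is dominant \cite[\S4.4]{BL}.

\subsection{Generic vanishing}
Let $X$ be a smooth projective variety of dimension $n$, and let $a:X\to A$ be generically finite onto its image.
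For $P\in\PA$, set
\[
M^p(P)=H^0(X,\Omega_X^p\otimes a^*P).
\]
By Hodge theory this space is conjugate to $H^p(X,a^*P^{-1})$, so its dimension is $h^{n-p}(X,\omega_X\otimes a^*P)$.
The wedge product with a form $v\in V:=H^0(A,\Omega^1_A)$ makes $M^\bullet(P)$ into a complex.
Let
\[
\Sigma=\{P\in\PA\mid M^p(P)\neq0\text{ for some }p<n\}.
\]
We use the theorems of Green--Lazarsfeld \cite[Thm.~1]{GL1}, \cite[Thm.~0.1 and Cor.~3.3]{GL2} in the following form (see also \cite[(1.2.4), (1.4) and Rem.~1.6]{EL}).

\begin{theo}\label{thm:GL}
The set $\Sigma$ is a finite union of cosets of proper abelian subvarieties of $\PA$.
Given $P\in\PA$ and $v\in V$, let $P_z=P\otimes\exp(z\bar v)$ be the straight line through $P$ in the direction $\bar v\in H^1(A,\cO_A)$.
Then, for all $p$ and all small $z\neq0$,
\[
\dim H^p\big(M^\bullet(P),\wedge v\big)=\dim M^p(P_z).
\]
\end{theo}

In particular, if $\bar v$ is not tangent to any component of $\Sigma$ through $P$, then the complex is exact in degrees $p<n$, and
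\begin{equation}\label{eq:coker}
\dim\ M^n(P)\big/\big(M^{n-1}(P)\wedge v\big)=\chi(X,\omega_X).
\end{equation}

The next lemma is standard (compare \cite[Lem.~3.3]{HP} and \cite[Lem.~1.1]{JLT}).

\begin{lemm}\label{lem:cgg}
Let $f:X\to B$ be a morphism from a smooth projective variety to an abelian variety, with $f(X)$ of general type.
Every dense open subset of $\PB$ contains points $P_1,\dots,P_N$ such that the evaluation map
\[
\bigoplus_{j=1}^N H^0(X,\omega_X\otimes f^*P_j)\otimes P_j^{-1}\longrightarrow f_*\omega_X
\]
is surjective.
\end{lemm}

\begin{proof}
By \cite[Prop.~2.13]{PP}, this holds if $f_*\omega_X$ is M-regular, that is, if $\codim V^i(f_*\omega_X)>i$ for all $i>0$.
A component of $V^i(f_*\omega_X)$ has the form $Q+\widehat C$, with $Q$ torsion and $q:B\to C$ a quotient with connected kernel \cite[Thm.~2.2(b)]{HP}.
The sheaves $R^jq_*(f_*\omega_X\otimes Q)$ have no higher cohomology after a general twist by $\widehat C$ \cite[Thm.~2.2(a)]{HP}.
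So the Leray spectral sequence gives $R^iq_*(f_*\omega_X\otimes Q)\neq0$.
By Koll\'ar's theorem (\cite[Thm.~3.4]{Ko}, \cite[Thm.~2.1(b)]{HP}), this forces $i\le\dim f(X)-\dim q(f(X))$.
Since $f(X)$ is of general type, the right-hand side is less than $\dim\ker q=\codim\widehat C$.
\end{proof}

\subsection{Unibranch divisors}
The following lemma adapts the arguments of \cite[Lem.~2.6 and Step~1 of Lem.~2.9]{JLT}.

\begin{lemm}\label{lem:conn}
Let $K$ be an abelian variety of dimension at least $2$.
Let $D\subset K$ be a non-zero reduced divisor, unibranch in codimension $1$, whose components are ample.
Then $D$ is irreducible and, for a desingularization $F\to D$, the map $\PK\to\Pic^0F$ is injective.
\end{lemm}

\begin{proof}
Two components of $D$ would meet in codimension $1$ in $D$, so $D$ is irreducible.

If the kernel of $\PK\to\Pic^0F$ is non-trivial, it contains a non-trivial torsion point.
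Then $F\to K$ lifts through an isogeny $\rho:K'\to K$ of degree greater than $1$.
The image $D'\subset K'$ of $F$ is ample, because $\rho^{-1}(D)$ is a union of translates of it.
Hence, for $0\ne e\in\ker\rho$, the set $D'\cap(D'+e)$ is non-empty of dimension at least $\dim D-1$.
If $x$ lies in this set, both $x$ and $x-e$ lie in $D'$, so the fibre of $F\to D$ over $\rho(x)$ is disconnected.
This contradicts the hypothesis on $D$.
\end{proof}

\begin{rema}\label{rem:alb}
If $D=\Theta$ is a theta divisor, then $h^1(\cO_F)=h^1(\cO_\Theta)=\dim K$, since $\Theta$ has rational singularities.
So $K$ is the Albanese variety of $F$, by the lemma.
Consequently, a rational map from a product of theta divisors $\prod\Theta_i\subset\prod K_i$ to an abelian variety extends uniquely to a morphism on $\prod K_i$.
\end{rema}

\subsection{Slices}
Let $Y\subseteq A$ be of general type.
We say that an abelian subvariety $K$ \emph{slices} $Y$ if $\dim K\geq2$ and $\dim(Y+K)=\dim Y+1$.
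For general $y\in Y$, the \emph{slice}
\[
(Y-y)\cap K
\]
is then a reduced divisor in $K$.
It is a translate of a general fibre of $Y\to A/K$, so its components are of general type, and hence ample.
We will work with the condition
\begin{equation}\label{S}\tag{S}
\text{for every $K$ slicing $Y$, the general slice is unibranch in codimension $1$.}
\end{equation}
Under \eqref{S}, Lemma~\ref{lem:conn} applies to the general slices.

Condition \eqref{S} holds if $Y$ is unibranch in codimension $1$.
Indeed, a desingularization of $Y$ restricts to a desingularization of a general fibre of $Y\to A/K$, and a closed subset of codimension at least $2$ in $Y$ meets this fibre in codimension at least $2$.

\section{Subvarieties with holomorphic Euler characteristic 1}\label{sec:sub}

We fix the following notation.

\begin{sett}\label{set}
Let $Y\subset A$ be a subvariety of dimension $n\geq1$ which has $\chi(Y)=1$ and satisfies \eqref{S}.
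Let $a:X\to Y\subset A$ be a desingularization.
The set $\Sigma$ contains $\cO_A$, because $M^0(\cO_A)\neq0$.
Let $T$ be any irreducible component of $\Sigma$.
It is a coset of a proper abelian subvariety $\PB\subset\PA$, dual to a quotient $\pi:A\to B$.
Put
\[
K=\ker\pi,\quad k=\dim K,\quad Z=\pi(Y),\quad m=\dim Z,\quad f=\pi\circ a,
\]
and let $V_B=H^0(B,\Omega_B^1)\subset V$.
Let $U\subseteq Z$ be a smooth dense open set over which $f$ is smooth.
Finally, let $T^\circ\subseteq T$ be the dense open set of points which lie on no other component of $\Sigma$ and at which each $\dim M^p(P)$ takes its minimum on $T$.
\end{sett}

Let $P\in T^\circ$.
For $v\in V_B$, the line $P_z$ stays in $T^\circ$ for small $z$.
By Theorem~\ref{thm:GL}, the complex $(M^\bullet(P),\wedge v)$ then has the same dimension as its cohomology.
Therefore
\begin{equation}\label{eq:killed}
M^\bullet(P)\wedge V_B=0.
\end{equation}
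Over $U$, the forms in $V_B$ generate the rank $m$ subbundle $f^*\Omega^1_U$ of $\Omega^1_X$.
Fix $b\in U$ and a generator $\zeta$ of $\omega_U$ near $b$, and let $F=f^{-1}(b)$.
By \eqref{eq:killed} and linear algebra, each $u\in M^p(P)$ can be written locally along $F$ as $f^*\zeta\wedge u'$, and $u'|_F$ does not depend on the choice of $u'$.
Hence $M^p(P)=0$ for $p<m$, and $r(u)=u'|_F$ defines restriction maps
\begin{equation}\label{eq:r}
r:M^p(P)\to H^0(F,\Omega_F^{p-m}\otimes a^*P),\qquad r(u\wedge v)=r(u)\wedge v|_F\quad(v\in V).
\end{equation}

\subsection{The projection defined by a component of $\Sigma$}
Step~1 of the next proof is the argument of \cite[proof of Thm.~3]{EL} and \cite[Lem.~3.2]{HP}.
The use of a zero of a $1$-form in Step~3 is borrowed from \cite[Prop.~2.2]{EL}, and the use of M-regularity on the base from \cite[Prop.~2.12]{JLT}.

\begin{prop}\label{prop:main}
In Setting~\ref{set}:
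\begin{enumerate}
\item $K$ slices $Y$, and $M^m(P)\neq0$ for all $P\in T^\circ$;
\item $T=\PB$, and $Z$ is of general type;
\item the general slice $D$ has $\chi(D)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Step 1.} \emph{The fibres are divisors.}

Fix $P\in T^\circ$, and let $n-i$ be the least degree in which $M^\bullet=M^\bullet(P)$ is non-zero.
Then
\[
1\le i\le n-m\le k-1,
\]
where the last inequality holds because $Y+K\neq Y$.
By \eqref{eq:killed}, the space $V/V_B$ acts on $M^\bullet$.
For $v\notin V_B$, the complex $(M^\bullet,\wedge v)$ is exact in degrees less than $n$, and its last map has a one-dimensional cokernel by \eqref{eq:coker}.
On the space $\bP\cong\bP^{k-1}$ of lines in $V/V_B$, we thus have an exact sequence
\begin{equation}\label{eq:res}
0\to M^{n-i}\otimes\cO_\bP(-i)\to\cdots\to M^{n-1}\otimes\cO_\bP(-1)\to M^n\otimes\cO_\bP\to\cO_\bP(d)\to0
\end{equation}
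for some integer $d$.
After twisting by $\cO_\bP(i-k)$, only the first and the last term can have non-zero cohomology.
So
\begin{equation}\label{eq:chase}
H^{k-1-i}\big(\bP,\cO_\bP(d+i-k)\big)\cong M^{n-i}\otimes H^{k-1}\big(\bP,\cO_\bP(-k)\big)\cong M^{n-i}\neq0.
\end{equation}
Line bundles on $\bP$ have no intermediate cohomology, so $i=k-1$.
Hence $i=n-m=k-1\geq 1$, which proves (i).

\smallskip
{\bf Step 2.} \emph{The base.}

A general fibre $F$ of $f$ is a desingularization of a general slice $D$.
By Lemma~\ref{lem:conn}, $F$ is connected and $\PK\to\Pic^0F$ is injective.
Let $P\in T^\circ$ and $0\neq t\in M^m(P)$.
For general $F$, the section $r(t)$ of the topologically trivial line bundle $a^*P|_F$ is non-zero, so this bundle is trivial.
Thus $P|_K$ is trivial, that is, $P\in\PB$.
Hence $T=\PB$.

Over $U$, the form $t$ is a section of $f^*(\omega_U\otimes P)$.
The fibres are connected, so $t=f^*\tau$ with $\tau\in H^0(U,\omega_U\otimes P)$.
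Give $P$ its flat metric and integrate $t\wedge\bar t$ against the $(n-m)$-th power of a K\"ahler form on $X$.
Since the fibres over $U$ have constant volume, we find that $\tau$ is square integrable.
It therefore extends holomorphically to a desingularization $Z'$ of $Z$.
So $h^0(Z',\omega_{Z'}\otimes P)>0$ for general $P\in\PB$.
By generic vanishing $\chi(Z)>0$, and $Z$ is of general type.

\smallskip
{\bf Step 3.} \emph{The Euler characteristic of the fibre.}

By (ii), we can choose $P_1,\dots,P_N\in T^\circ$ as in Lemma~\ref{lem:cgg}.
Choose non-zero forms $t_j\in M^m(P_j)$, then a general point $b\in U$, and trivialize each $P_j$ at $b$.
On $F=f^{-1}(b)$, each $r(t_j)$ is a non-zero constant, and generic base change gives
\begin{equation}\label{eq:span}
H^0(F,\omega_F)=\sum_j r\big(M^n(P_j)\big).
\end{equation}
Let $v\in V$ be general.
By \eqref{eq:coker}, applied to $F\to D\subset K$ and the trivial line bundle, the space
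\[
E=H^0(F,\omega_F)\big/\big(H^0(F,\Omega_F^{k-2})\wedge v|_F\big)
\]
has dimension $\chi(D)$.
The Gauss map of $D$ is dominant, so $v|_F$ vanishes at some point $x$ where $F\to K$ is an immersion.
Choose $\eta\in\bigwedge^{k-1}V$ such that $\eta|_F$ does not vanish at $x$.
Then the class $[\eta]\in E$ is non-zero.

By \eqref{eq:r}, the map $M^n(P_j)\to E$ induced by $r$ kills $M^{n-1}(P_j)\wedge v$, which is a hyperplane by \eqref{eq:coker}.
It sends $t_j\wedge\eta$ to a non-zero multiple of $[\eta]$.
So its image is the line $\bC[\eta]$, for every $j$.
By \eqref{eq:span}, $E=\bC[\eta]$, and $\chi(D)=1$.
\end{proof}

\subsection{The case of divisors}
The Fourier--Mukai argument at the end of the next proof is a variant of Hacon's \cite[Prop.~2.2]{Ha}.

\begin{prop}\label{prop:div}
Let $A$ be an abelian variety of dimension $g\geq2$, and let $Y\subset A$ be a prime divisor, unibranch in codimension $1$, with $\chi(Y)=1$.
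Then $Y$ is a theta divisor of $A$.
\end{prop}

\begin{proof}
We are in Setting~\ref{set}, with $n=g-1$.
For every component $T$, Proposition~\ref{prop:main} gives $Y+K=A$, so $Z=B$.
As $Z$ is of general type, $B=0$.
Since $T=\PB$, we get $\Sigma=\{\cO_A\}$.

Now \eqref{eq:chase} reads $H^0(\bP^n,\cO(d-1))\cong H^0(X,\cO_X)$, so $d=1$.
Compare \eqref{eq:res} with the Koszul resolution of $\cO(1)$, whose terms are $\bigwedge^pV\otimes\cO(p-n)$ for $0\le p\le n$.
The Hilbert polynomials of $\cO,\dots,\cO(-n)$ are linearly independent, so $h^0(X,\Omega^p_X)=\dim\bigwedge^pV$ for $p\le n$.
In this range the map $\bigwedge^pV\to H^0(X,\Omega_X^p)$ is injective, because the Gauss map of $Y$ is dominant.
By conjugation, $H^p(A,\cO_A)\to H^p(X,\cO_X)$ is bijective for $p\le n$.

Define a complex $\cC$ on $A$ by the exact triangle
\[
\cC\to\cO_A\to\mathbf Ra_*\cO_X\to\cC[1].
\]
It has generic rank $1$, and $\mathcal H^0(\cC)=\cO_A(-Y)$.
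For every $P\in\PA$, the hypercohomology $H^p(A,\cC\otimes P)$ is one-dimensional for $p=g$ and zero otherwise.
For $P=\cO_A$, this follows from the previous paragraph.
For $P\neq\cO_A$, the group is $H^{p-1}(X,a^*P)$, and we use $\Sigma=\{\cO_A\}$ and $\chi(Y)=1$.

So the Fourier--Mukai transform of $\cC$ is $L[-g]$ for a line bundle $L$ on $\PA$.
By Mukai's inversion theorem \cite[Thm.~2.2]{Muk}, the transform of $L$ is $(-1_A)^*\cC$.
Comparing ranks gives $\chi(\PA,L)=1$.
Thus $L$ is non-degenerate, and its transform is concentrated in one degree by the index theorem \cite[\S16]{Mum}.
Hence $\cC\cong\cO_A(-Y)$.
The ample divisor $Y$ therefore has $h^0(A,\cO_A(Y))=h^g(A,\cC)=1$.
\end{proof}

\subsection{Splitting off a theta divisor}
Both theorems follow by induction from the next statement.

\begin{prop}\label{prop:split}
In Setting~\ref{set}, there are a theta divisor $\Theta\subset K$ and a subvariety $W\subset A$ such that $Y=\Theta+W$, and such that the sum map $\Theta\times W\to Y$ and the projection $\pi:W\to Z$ are birational.
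In particular, $\chi(W)=\chi(Z)=1$.
\end{prop}

\begin{proof}
By \eqref{S} and Propositions~\ref{prop:main}(iii) and~\ref{prop:div}, the general slices are theta divisors of $K$.
They are parametrized by an open subset of $Y$, so they are algebraically equivalent.
Hence they are translates of a single theta divisor $\Theta$.
No non-zero translation preserves $\Theta$.
So the closed set
\[
\{w\in A\mid\Theta+w\subseteq Y\}\subseteq\pi^{-1}(Z)
\]
has exactly one point $w$ over a general $b\in Z$, and $\Theta+w$ is the fibre of $Y$ over $b$.
Let $W$ be the component of this set which dominates $Z$.
The maps $W\to Z$ and $\Theta\times W\to Y$ are proper and generically bijective, hence surjective and birational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We have seen that (i) implies (ii), and clearly (ii) implies (iii).
Assume (iii).
We show by induction on $\dim Y$ that a translate of $Y$ is a product of theta divisors $\prod\Theta_i$ in an abelian subvariety $\prod K_i\subseteq A$.
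This is trivial for a point.
Otherwise we are in Setting~\ref{set}, and we write $Y=\Theta+W$ as in Proposition~\ref{prop:split}.

\emph{Every} fibre of $Y\to Z$ is a union of translates of $\Theta$ in one coset of $K$.
Any two of these meet, since $\Theta$ is ample and $\dim K\ge2$.
So $Y\to Z$ has connected fibres.
The same holds for $X\to Y$, because $Y$ is unibranch, and hence for $X\to Z$.
This last map factors through a surjection onto the normalization of $Z$.
Therefore $Z$ is unibranch.

As $\chi(Z)=1$, the induction hypothesis applies to $Z\subseteq B$.
After a translation, $Z=\prod\Theta_i$ in an abelian subvariety $B'=\prod K_i$ of $B$.
By Remark~\ref{rem:alb}, the inverse of the birational map $W\to Z$ extends to a morphism $s:B'\to A$, and $\pi\circ s$ is the inclusion of $B'$.
The morphism
\[
K\times B'\to A,\qquad(x,z)\mapsto x+s(z)
\]
is then an injective homomorphism followed by a translation.
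It maps $\Theta\times Z$ isomorphically onto $\Theta+W=Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The condition $\chi(Y)=1$ is necessary, by birational invariance.
Conversely, we show by induction on the dimension that any subvariety $Y$ which has $\chi(Y)=1$ and satisfies \eqref{S} is birational to a product of theta divisors.
If $Y$ is not a point, it is birational to $\Theta\times W$ as in Proposition~\ref{prop:split}.
So it suffices to check \eqref{S} for $W$.

Suppose that $K'$ slices $W$.
Then $Y+K'=\Theta+(W+K')$ has dimension at most $\dim Y+1$, and it differs from $Y$.
So $K'$ slices $Y$.
For general $(x,w)\in\Theta\times W$, the point $y=x+w$ is general in $Y$, and
\[
(W-w)\cap K'\subseteq(Y-y)\cap K'.
\]
Both sides are divisors in $K'$, and the right-hand side is irreducible by Lemma~\ref{lem:conn}.
So they are equal, and $W$ inherits \eqref{S} from $Y$.
\end{proof}

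\section{Varieties of maximal Albanese dimension}\label{sec:mAd}

To deduce Corollary~\ref{corC}, we need to know that the Albanese morphism is birational onto its image.
This is due to Tirabassi (\cite{Ti}; see \cite[Lem.~1.3]{JLT}), and we repeat the argument.

\begin{proof}[Proof of Corollary~\ref{corC}]
If $X$ is birational to a product of theta divisors, then by Remark~\ref{rem:alb} its Albanese morphism is birational onto that product.
The product is normal and has $\chi=1$, so all the conditions hold.

Conversely, assume the conditions, and let $a:X\to Y\subset A$ be the Albanese morphism, with image $Y$.
After blowing up $X$, we may assume that $a$ factors through a desingularization $a':X'\to Y$.
The trace map gives a splitting $a_*\omega_X=a'_*\omega_{X'}\oplus\cQ$, where $\cQ$ has rank $\deg a-1$ on $Y$.
By Lemma~\ref{lem:cgg}, every non-zero direct summand $\cG$ of $a_*\omega_X$ has $V^0(\cG)$ dense in $\PA$, hence equal to $\PA$.
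But for general $P$ we have $h^0(A,a_*\omega_X\otimes P)=\chi(X,\omega_X)=1$.
So $\cQ=0$ and $X\to Y$ is birational.
Theorem~\ref{thmB} now applies to $Y$.
\end{proof}

\begin{rema}
Pareschi asked whether Corollary~\ref{corC} holds with no assumption on the singularities of the Albanese image (see \cite[Question~3.6]{JLT}).
We do not answer this question.
The corollary shows that the Albanese image of a counterexample would have at least two branches along some divisor.
\end{rema}

\end{document}
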